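\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Uniqueness of $(k,c)$ models via the mirabolic subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Cai, Friedberg, Gourevitch and Kaplan attached to each irreducible generic representation $\tau$ of $\GL_k$ a representation $\rho_c(\tau)$ of $\GL_{kc}$, and proved that it is of type $(k,c)$. We give a short proof of their theorem, which is the same for all local fields of characteristic $0$. It uses the invariance of mirabolic pairings, Fourier inversion and analytic continuation. It requires neither derivatives nor wave-front sets.
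\end{abstract}
\maketitle

\section*{Introduction}

Uniqueness of a local model is what allows a global integral to factor over the places. For the generalized doubling integrals of \cite{Doubling} the relevant models are the $(k,c)$ models of generalized Speh representations. When $c=1$ these are the Whittaker models.

Let $F$ be a local field of characteristic $0$ and $\tau$ an irreducible generic representation of $\GL_k(F)$. The main theorem of \cite{CFGK} asserts that $\rho_c(\tau)$ has exactly one $(k,c)$ functional up to scaling, and no functional attached to a larger or non-comparable orbit. The proof there separates the fields. For $p$-adic $F$ it uses the Leibniz rule for derivatives \cite{BZ} and the highest derivative of a Speh representation \cite{Tadic}. For archimedean $F$ it uses the derivatives of \cite{AGS1,AGS2}, the computation of wave-front sets through annihilator varieties \cite{GS}, and the realization of Speh representations in degenerate principal series \cite{SS}. Both cases are completed by the general theorems of \cite{GGS}.

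The purpose of this note is to prove the full statement (Theorem~\ref{thm:main}) without any of these results. We write down two operators $T_J$ and $T_{J'}$, given by convergent integrals in every representation of $\GL_{kc}$. The rank of $T_J$ bounds the dimension of the space of $(k,c)$ functionals, and $T_{J'}=0$ implies the required vanishing. For tempered $\tau$, a function in a degenerate Whittaker model of $\rho_c(\tau)$ is determined by its restriction to the mirabolic subgroup. Fourier inversion then gives $\rank T_J=1$ and $T_{J'}=0$. The operators depend holomorphically on the inducing data, so the general case follows by analytic continuation.

One deep theorem is quoted and used once: the theorem of Bernstein and Baruch on mirabolic pairings (Theorem~\ref{thm:BB}). It concerns an arbitrary irreducible representation and involves no models. Through Kirillov's conjecture it is also in the background of the earlier proof, namely in \cite{Tadic,GS,AGS1}.

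The closest work is that of Lapid and Mao \cite{LM}. Over $p$-adic fields, the inner product of Lemma~\ref{lem:tempered} and the inductive appeal to Bernstein's theorem are essentially theirs. They take uniqueness of the models from \cite{MW87}, whereas here uniqueness is deduced from the inner product. Our operators adapt the device by which Gelfand and Kazhdan \cite{GK} produced compactly supported functions in the Kirillov model. Proposition~\ref{prop:exchange} is an instance of root exchange (see \cite{GRS} and \cite[Theorem~F]{GGS}), and we include its proof.

\section{Preliminaries}

Write $\GL_r=\GL_r(F)$, and for $r\leq n$ embed $\GL_r$ in the top left corner of $\GL_n$. The mirabolic subgroup $P_r<\GL_r$ consists of the matrices with last row $(0,\ldots,0,1)$. Thus $P_r=\GL_{r-1}\ltimes C_r$, and we identify $C_r$ with the column vectors in $F^{r-1}$. The upper unitriangular subgroup of $\GL_n$ is $N_n=C_2\cdots C_n$. Each $S\subset\{2,\ldots,n\}$ defines a subgroup $N_S=\prod_{r\in S}C_r$.

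Fix a nontrivial unitary character $\psi$ of $F$ and use self-dual measures. For a matrix $g$ put $\psi(g)=\psi(\sum_ig_{i,i+1})$. If $g\in\GL_{r-1}$ has last row $\eta$, then
\begin{align}\label{eq:conj}
\psi(gug^{-1})=\psi(\eta u),\qquad u\in C_r.
\end{align}
In particular $P_{r-1}$ fixes the character $\psi$ of $C_r$.

Representations of $\GL_n$ are smooth, admissible and of finite length. For archimedean $F$ they are Fr\'echet of moderate growth, linear and bilinear maps are continuous, and tensor products are completed. Normalized parabolic induction is denoted by $\times$, and $\nu=|\det|$.

We use freely the Langlands classification and two other standard facts. First, a product of irreducible tempered representations is irreducible, tempered and generic \cite{Jacquet}. Second, for irreducible $\pi_1,\pi_2$ and $z$ outside a countable set, the standard intertwining operator is an isomorphism $\nu^z\pi_1\times\pi_2\cong\pi_2\times\nu^z\pi_1$.

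Let $\tau$ be an irreducible tempered representation of $\GL_k$ and $\ell\in\Hom_{N_k}(\tau,\psi)$. For every $t\geq0$ the integral
\begin{align}\label{eq:JS}
\int\limits_{N_k\backslash P_k}|\ell(\tau(p)v)|^2|\det p|^t\,dp
\end{align}
converges and defines a continuous Hermitian form in $v$. Here $dp$ is the invariant measure on $N_k\backslash P_k=N_{k-1}\backslash\GL_{k-1}$. For $t=0$ see \cite[\S\S~1, 3]{JS}. The general case follows because on the diagonal torus of $\GL_{k-1}$ the determinant is a product of simple roots of $\GL_k$. These roots are bounded on the support of a Whittaker function if $F$ is $p$-adic, and otherwise they can be absorbed by differentiating $v$.

\begin{theorem}[Bernstein \cite{Bernstein}, Baruch \cite{Baruch}]\label{thm:BB}
If $\pi$ is an irreducible representation of $\GL_n$, every $P_n$-invariant bilinear form on $\pi\times\pi^{\vee}$ is $\GL_n$-invariant.
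\end{theorem}

Baruch's formulation is that an eigendistribution on $\GL_n$ which is invariant under conjugation by $P_n$ is invariant under conjugation by $\GL_n$ (see also \cite[\S~1.1]{AG}). To obtain the statement for a form $B$, apply this to $\phi\mapsto B(\pi(\phi))$, noting that the operators $\pi(\phi)$ with $\phi\in C_c^{\infty}(\GL_n)$ form a dense subspace of $\pi\otimes\pi^{\vee}$.

\section{Representations of type $(k,c)$}

\subsection{Definition}
Let $k,c\geq1$ and $n=kc$. List the parts of a partition $\sigma$ of $n$ in increasing order $n_1\leq\ldots\leq n_l$, and form the following sequence of $l$ blocks:
\begin{align*}
(h_1,\ldots,h_n)=(n_1-1,n_1-3,\ldots,1-n_1;\ \ldots\ ;\ n_l-1,n_l-3,\ldots,1-n_l).
\end{align*}
Give the matrix unit $e_{i,j}$ the weight $h_i-h_j$. Let $U_{\sigma}$ be the group of matrices $I_n+x$ with $x$ in the span of the $e_{i,j}$ of weight at least $2$. The function $\psi$ is a character of $U_{\sigma}$.

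Sorting the $h_i$ conjugates $U_{\sigma}$ to the group $V(\sigma)$ of \cite{CFGK}. The generic characters of $V(\sigma)$ are $\psi'(I_n+x)=\psi(\tr(fx))$, where $f$ has weight $-2$ and lies in the open orbit of the group preserving the grading. A homogeneous Jordan basis for $f$ conjugates $(V(\sigma),\psi')$ to $(U_{\sigma},\psi)$. For $\sigma=(k^c)$ this applies to the unipotent radical of the parabolic subgroup of type $(c^k)$, with the character $\psi(\sum_i\tr v_{i,i+1})$. Also, $\sigma$ is greater than or non-comparable with $(k^c)$ precisely when it has a part larger than $k$. The definition of \cite{CFGK} therefore reads as follows.

\begin{definition}
A representation $\pi$ of $\GL_{kc}$ is of type $(k,c)$ if $\dim\Hom_{U_{(k^c)}}(\pi,\psi)=1$, and $\Hom_{U_{\sigma}}(\pi,\psi)=0$ whenever $\sigma$ has a part larger than $k$.
\end{definition}

We first replace $U_{\sigma}$ by a product of full columns. Let $J(\sigma)$ be the set of indices which do not begin a block, that is, $J(\sigma)=\{r>1:h_{r-1}=h_r+2\}$.

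\begin{proposition}\label{prop:exchange}
Let $\pi$ be a representation of $\GL_n$. If $\Hom_{N_{J(\sigma)}}(\pi,\psi)=0$, then $\Hom_{U_{\sigma}}(\pi,\psi)=0$. For $\sigma=(k^c)$ these two spaces are isomorphic.
\end{proposition}
\begin{proof}
Put $U=U_{\sigma}$. Let $\cD_r$ be the space of functionals on $\pi$ which transform by $\psi$ under $U\cap P_r$ and under each $C_j$ with $j\in J(\sigma)$, $j>r$. Then $\cD_1=\Hom_{N_{J(\sigma)}}(\pi,\psi)$, and $\cD_n=\Hom_U(\pi,\psi)$ because $h_n$ is minimal. We compare $\cD_r$ with $\cD_{r-1}$. If $r$ begins a block, then $h_{r-1}\leq h_i\leq h_r$ for all $i<r$, so $U\cap P_r=U\cap P_{r-1}$ and $\cD_r=\cD_{r-1}$.

Let $r\in J(\sigma)$. We will only translate by elements of $P_r$, so the conditions on $C_j$ for $j>r$ are preserved throughout. Set
\begin{align*}
C=U\cap C_r,\qquad L=U\cap\GL_{r-1},\qquad L'=U\cap P_{r-1},
\end{align*}
so that $U\cap P_r=L\ltimes C$. With $A=\{i<r:h_i<h_{r-1}\}$, define the abelian groups
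\begin{align*}
X=\{I_n+\sum_{i\in A}x_ie_{i,r}\},\qquad Y=\{I_n+\sum_{i\in A}y_ie_{r-1,i}\},
\end{align*}
and put $\langle y,x\rangle=\sum y_ix_i$. Then $C_r=C\times X$, the function $\psi$ is trivial on $X$ and $Y$, the group $Y$ centralizes $C$, and
\begin{align}\label{eq:comm}
yxy^{-1}=zx,\qquad\text{where } z\in C\text{ and }\psi(z)=\psi(\langle y,x\rangle).
\end{align}
Since $Y<P_r$ has positive weights, it normalizes $U\cap P_r$ and fixes its character. Hence $Y$ acts on $\cD_r$.

Call $\lambda\in\cD_r$ smoothed if $\lambda=\int_Y\phi(y)\lambda_0\circ\pi(y)\,dy$ for some $\lambda_0\in\cD_r$ and $\phi\in C_c^{\infty}(Y)$. This property is preserved by $Y$, and if $\cD_r\ne0$ there is a nonzero smoothed $\lambda$. For smoothed $\lambda$, \eqref{eq:comm} gives
\begin{align*}
\lambda(\pi(x)\xi)=\lambda_0\Big(\pi(x)\int\limits_Y\phi(y)\psi(\langle y,x\rangle)\pi(y)\xi\,dy\Big).
\end{align*}
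The integral is the Fourier transform of a smooth compactly supported function. So, by moderate growth, $\lambda(\pi(x)\xi)$ is a Schwartz function of $x$ depending continuously on $\xi$. We may therefore define
\begin{align*}
R\lambda=\int\limits_X\lambda\circ\pi(x)\,dx=\int\limits_{C\backslash C_r}\psi^{-1}(u)\lambda\circ\pi(u)\,du.
\end{align*}
The unipotent group $L'$ normalizes $C$ and $C_r$ and fixes $\psi|_{C_r}$, so the second expression shows that $R\lambda\in\cD_{r-1}$. By \eqref{eq:comm} again,
\begin{align*}
\int\limits_X\psi(\langle y,x\rangle)\lambda(\pi(x)\xi)\,dx=R(\lambda\circ\pi(y))(\pi(y)^{-1}\xi).
\end{align*}
Thus $\lambda=0$ if $R$ kills all the $Y$-translates of $\lambda$. In particular $\cD_{r-1}=0$ implies $\cD_r=0$, which proves the first assertion.

Now let $\sigma=(k^c)$. The $h_i$ have the same parity, so $Y<L$. Every $\lambda\in\cD_r$ is then $Y$-invariant, hence smoothed, and $R:\cD_r\rightarrow\cD_{r-1}$ is injective. To see that it is onto, take $\mu\in\cD_{r-1}$. We have
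\begin{align}\label{eq:mu}
\mu(\pi(y)\pi(x)\xi)=\psi(\langle y,x\rangle)\mu(\pi(y)\xi).
\end{align}
It follows that $\mu(\pi(y)\xi)$ is a Schwartz function of $y$, depending continuously on $\xi$. Indeed for $p$-adic $F$ take $x$ in the stabilizer of $\xi$, and for archimedean $F$ differentiate in $x$ and use moderate growth. The last row identifies $L'\backslash L$ with $Y$, and the functional
\begin{align*}
\lambda=\int\limits_Y\mu\circ\pi(y)\,dy=\int\limits_{L'\backslash L}\psi^{-1}(g)\mu\circ\pi(g)\,dg
\end{align*}
transforms by $\psi$ under both $C$ and $L$. So $\lambda\in\cD_r$, and $R\lambda=\mu$ by \eqref{eq:mu} and Fourier inversion.
\end{proof}

From now on put
\begin{align*}
J=J((k^c))=\{2\leq r\leq n:r\not\equiv1\bmod k\},\qquad J'=\{n-k+1,\ldots,n\}.
\end{align*}
If $\sigma$ has a part larger than $k$, then $J'\subset J(\sigma)$. For $c=1$ there is no such $\sigma$, and all statements about $J'$ are to be omitted. By the proposition, $\pi$ is of type $(k,c)$ as soon as
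\begin{align}\label{eq:goal}
\dim\Hom_{N_J}(\pi,\psi)=1,\qquad\Hom_{N_{J'}}(\pi,\psi)=0.
\end{align}

\subsection{The operators $T_J$ and $T_{J'}$}
Let $2\leq r\leq n$. For a row $\eta\in F^{r-1}$ with $\eta_{r-1}\ne0$, let $g_{\eta}\in\GL_{r-1}$ be the identity matrix with its last row replaced by $\eta$. Fix $\alpha_r\in C_c^{\infty}(F^{r-1})$, supported on such rows, with $\alpha_r(0,\ldots,0,1)=1$. For any representation $\pi$ of $\GL_n$ define
\begin{align}\label{eq:T}
T_r\xi=\int\limits_{C_r}\pi(u)\Big(\int\limits_{F^{r-1}}\alpha_r(\eta)\psi(-\eta u)\pi(g_{\eta}^{-1})\xi\,d\eta\Big)du.
\end{align}
The inner integral is a Schwartz function of $u$, so $T_r$ is a well defined continuous operator. If a functional $\mu$ transforms under $C_r$ by the character $u\mapsto\psi(\eta u)$, Fourier inversion gives
\begin{align}\label{eq:inversion}
\mu(T_r\xi)=\alpha_r(\eta)\mu(\pi(g_{\eta}^{-1})\xi),
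\end{align}
where the right hand side is $0$ if $\eta_{r-1}=0$.

For $S\subset\{2,\ldots,n\}$ let $T_S$ be the product of the $T_r$ with $r\in S$, smaller indices acting first (the empty product is the identity). Taking $\eta=(0,\ldots,0,1)$ in \eqref{eq:inversion}, we see that $\mu\circ T_S=\mu$ for all $\mu\in\Hom_{N_S}(\pi,\psi)$. Hence
\begin{align}\label{eq:rank}
\dim\Hom_{N_S}(\pi,\psi)\leq\rank T_S.
\end{align}

To compute these ranks it is enough to have one functional of the following kind.

\begin{definition}\label{def:Kirillov}
Let $\lambda$ be a nonzero functional on $\pi$. For $1\leq r\leq n$ let $\cK_r$ be the space of vectors $\xi$ with $\lambda(\pi(p)\xi)=0$ for all $p\in P_r$. We call $\lambda$ a Kirillov functional if
\begin{enumerate}
\item $\lambda$ transforms by $\psi$ under $C_r$ for $r\in J$, and is invariant under $C_r$ for $r\notin J$;
\item $\cK_r=\cK_{r-1}$ for all $r\notin J$ with $r>1$, and $\cK_n=0$.
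\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:operators}
If $\pi$ has a Kirillov functional, then $T_J\ne0$ and
\begin{align}\label{eq:identities}
T_{J'}=0,\qquad\rank T_J\leq1,\qquad T_J\pi(u)=\psi(u)T_J\quad(u\in N_J).
\end{align}
\end{lemma}
\begin{proof}
Let $r\in J$ and let $g\in\GL_{r-1}$ have last row $\eta$. By \eqref{eq:conj} we can apply \eqref{eq:inversion} to $\mu=\lambda\circ\pi(g)$, and obtain
\begin{align*}
\lambda(\pi(g)T_r\xi)=\alpha_r(\eta)\lambda(\pi(gg_{\eta}^{-1})\xi).
\end{align*}
Since $gg_{\eta}^{-1}\in P_{r-1}$ and $P_r=C_r\GL_{r-1}$, this shows $T_r\cK_{r-1}\subset\cK_r$. For $r\notin J$ we have $\cK_{r-1}=\cK_r$. Therefore $T_J$ maps $\cK_1=\ker\lambda$ into $\cK_n=0$. As $\lambda\circ T_J=\lambda$, we get $\ker T_J=\ker\lambda$, which gives all the assertions on $T_J$.

Now let $r=n-k+1$. The functionals $\lambda\circ\pi(p)$ with $p\in P_r$ are $C_r$-invariant, so by \eqref{eq:inversion} with $\eta=0$, the image of $T_r$ lies in $\cK_r$. The remaining indices of $J'$ belong to $J$, hence the image of $T_{J'}$ lies in $\cK_n=0$.
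\end{proof}

\subsection{The representation $\rho_c(\tau)$}
We recall the construction from \cite{CFGK}. If $\tau$ is an irreducible tempered representation of $\GL_k$, then $\rho_c(\tau)$ is the unique irreducible subrepresentation of
\begin{align*}
\Sigma_c(\tau)=\nu^{(1-c)/2}\tau\times\nu^{(3-c)/2}\tau\times\ldots\times\nu^{(c-1)/2}\tau.
\end{align*}
Equivalently, it is the Langlands quotient of the product taken in the opposite order. An arbitrary irreducible generic $\tau$ has the form $\nu^{a_1}\tau_1\times\ldots\times\nu^{a_d}\tau_d$, with $\tau_i$ irreducible tempered and $a_1>\ldots>a_d$. In this case
\begin{align*}
\rho_c(\tau)=\nu^{a_1}\rho_c(\tau_1)\times\ldots\times\nu^{a_d}\rho_c(\tau_d).
\end{align*}
For unitary $\tau$ this is the generalized Speh representation (\cite[\S~I.11]{MW89}). In general it can be reducible.

\begin{lemma}\label{lem:tempered}
If $\tau$ is irreducible and tempered, $\rho_c(\tau)$ is unitarizable and has a Kirillov functional.
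\end{lemma}
\begin{proof}
We use induction on $c$. Put $\rho=\rho_c(\tau)$, $\rho'=\rho_{c-1}(\tau)$ and $m=n-k$. Let $\|\cdot\|$ be the norm of an invariant inner product on $\rho'$, and let $\lambda'$ be a Kirillov functional on $\rho'$. For $c=1$ take $\rho'=\C$ and $\lambda'=\mathrm{id}$.

The subrepresentation $\nu^{-1/2}\rho'\times\nu^{(c-1)/2}\tau$ of $\Sigma_c(\tau)$ must contain $\rho$. So the vectors $\xi$ of $\rho$ are functions on $\GL_n$, with values in $\rho'\otimes\tau$, such that for $a\in\GL_m$ and $b\in\GL_k$,
\begin{align}\label{eq:section}
\xi(\left(\begin{smallmatrix}a&*\\&b\end{smallmatrix}\right)g)=|\det a|^{(k-1)/2}|\det b|^{(c-1-m)/2}(\rho'(a)\otimes\tau(b))\xi(g).
\end{align}
Choose a Whittaker functional $\ell\ne0$ on $\tau$, and define $E:\rho\rightarrow\rho'$ by $E\xi=(1\otimes\ell)\xi(I_n)$. Since the translates of $\ell$ separate the vectors of $\tau$, we have $E\ne0$. By \eqref{eq:section}, $E$ is invariant under $C_{m+1}$, it transforms by $\psi$ under $C_r$ for $r>m+1$, and
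\begin{align}\label{eq:E}
E\rho(a)=|\det a|^{(k-1)/2}\rho'(a)E,\qquad a\in\GL_m.
\end{align}

The tensor product of $\|\cdot\|^2$ with the form \eqref{eq:JS} for $t=c-1$ is the continuous Hermitian form
\begin{align*}
Q(w)=\int\limits_{N_k\backslash P_k}\|(1\otimes\ell\circ\tau(p))w\|^2|\det p|^{c-1}\,dp
\end{align*}
on $\rho'\otimes\tau$. For $b\in P_k$ we have $Q((1\otimes\tau(b))w)=|\det b|^{1-c}Q(w)$, and hence
\begin{align*}
Q(\xi(\left(\begin{smallmatrix}a&*\\&b\end{smallmatrix}\right)g))=|\det a|^{k-1}|\det b|^{-m}Q(\xi(g)).
\end{align*}
Thus $g\mapsto Q(\xi(g))$ is a function on $C_n\backslash P_n=\GL_{n-1}$ which transforms on the left by the modulus character of the parabolic subgroup of type $(m,k-1)$. Its integral over the standard maximal compact subgroup $K$ of $\GL_{n-1}$,
\begin{align*}
B(\xi)=\int\limits_KQ(\xi(\kappa))\,d\kappa,
\end{align*}
is therefore a $P_n$-invariant, continuous, positive semidefinite Hermitian form on $\rho$. The integrands are continuous and nonnegative, so $B(\xi)=0$ if and only if $E\rho(p)\xi=0$ for all $p\in P_n$. In particular $B\ne0$.

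Both $\overline{\rho}$ and $\rho^{\vee}$ are irreducible subrepresentations of $\Sigma_c(\overline{\tau})\cong\Sigma_c(\tau^{\vee})$, so they are isomorphic. By Theorem~\ref{thm:BB}, $B$ is $\GL_n$-invariant, and since $\rho$ is irreducible, $B$ is positive definite. We conclude that $\rho$ is unitarizable, and that $\ker E$ contains no nonzero $P_n$-stable subspace.

Put $\lambda=\lambda'\circ E$. It is nonzero, because by \eqref{eq:E} the image of $E$ is dense in $\rho'$. It satisfies the first condition of Definition~\ref{def:Kirillov} by the equivariance properties of $E$ and $\lambda'$. For $r\leq m$, \eqref{eq:E} gives $\cK_r=E^{-1}(\cK'_r)$, where $\cK'_r$ is defined by $\lambda'$. This proves the required equalities for $r\leq m$, and shows $\cK_m=\ker E$ if $c>1$. Since $\ker E$ is $P_{m+1}$-stable, also $\cK_{m+1}=\ker E$ (for $c=1$ this holds by definition). Finally $\cK_n$ is a $P_n$-stable subspace of $\cK_{m+1}=\ker E$, so $\cK_n=0$.
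\end{proof}

\begin{theorem}\label{thm:main}
For every irreducible generic representation $\tau$ of $\GL_k$ and every $c\geq1$, the representation $\rho_c(\tau)$ is of type $(k,c)$.
\end{theorem}
\begin{proof}
With $\tau_1,\ldots,\tau_d$ as above, we prove \eqref{eq:goal} for every member of the family
\begin{align*}
\pi_s=\nu^{s_1}\rho_c(\tau_1)\times\ldots\times\nu^{s_d}\rho_c(\tau_d),\qquad s\in\C^d.
\end{align*}

First let $s$ be purely imaginary. Then $\tau_s=\nu^{s_1}\tau_1\times\ldots\times\nu^{s_d}\tau_d$ is irreducible and tempered, and $\pi_s$ embeds in $\nu^{s_1}\Sigma_c(\tau_1)\times\ldots\times\nu^{s_d}\Sigma_c(\tau_d)$. For $s$ in a dense subset $\Omega$ of $\sqrt{-1}\,\R^d$, factors coming from $\tau_i$ and $\tau_j$ with $i\ne j$ can be interchanged, so this product is isomorphic to $\Sigma_c(\tau_s)$. By Lemma~\ref{lem:tempered}, $\pi_s$ is unitarily induced, hence semisimple. As $\Sigma_c(\tau_s)$ has only one irreducible subrepresentation, $\pi_s\cong\rho_c(\tau_s)$. Lemmas~\ref{lem:tempered} and \ref{lem:operators} now show that for $s\in\Omega$, the operators $T_J(s)$ and $T_{J'}(s)$ of $\pi_s$ satisfy \eqref{eq:identities}, and $T_J(s)\ne0$.

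Realize all the $\pi_s$ on one space, by restriction to a maximal compact subgroup. Then $\pi_s(g)\xi$ is entire in $s$, and so is $T_S(s)\xi$ for any $S$. Indeed, for $p$-adic $F$ it is a finite linear combination of vectors $\pi_s(g)\xi$, with the elements $g$ and the coefficients independent of $s$. For archimedean $F$ the growth estimates for $\pi_s$ are locally uniform in $s$. Hence \eqref{eq:T} defines an entire, locally equicontinuous family of operators, and products of such families are of the same kind.

Each relation in \eqref{eq:identities} expresses the vanishing of entire functions of $s$. For the rank condition these are the $2\times2$ minors $\det(\mu_i(T_J(s)\xi_j))$, with $\mu_i$ arbitrary functionals and $\xi_j$ arbitrary vectors. So \eqref{eq:identities} holds for all $s\in\C^d$, and \eqref{eq:rank} gives
\begin{align*}
\Hom_{N_{J'}}(\pi_s,\psi)=0,\qquad\dim\Hom_{N_J}(\pi_s,\psi)\leq1.
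\end{align*}

It remains to show that the last space is nonzero. Fix $s$, and choose $s'\in\Omega$ and a functional $\mu$ with $\mu\circ T_J(s')\ne0$. For $z\in\C$ put $s(z)=s+z(s'-s)$ and $\lambda_z=\mu\circ T_J(s(z))$. By \eqref{eq:identities},
\begin{align}\label{eq:family}
\lambda_z(\pi_{s(z)}(u)\xi)=\psi(u)\lambda_z(\xi),\qquad u\in N_J.
\end{align}
The entire functions $z\mapsto\lambda_z(\xi)$ do not all vanish identically. Let $e$ be their least order of vanishing at $0$. Then $\lambda=\lim_{z\to0}z^{-e}\lambda_z$ is a nonzero functional. For archimedean $F$ the functionals $z^{-e}\lambda_z$ are equicontinuous near $0$ by the maximum principle. For $p$-adic $F$ the vectors $\pi_{s(z)}(u)\xi$ stay in a finite dimensional space. In both cases we may divide \eqref{eq:family} by $z^e$ and let $z\to0$, and we obtain $\lambda\in\Hom_{N_J}(\pi_s,\psi)$.
\end{proof}

\begin{remark}
No ordering of the exponents was used. Taking the $\tau_i$ to be characters, we see that every degenerate principal series induced from a character of the parabolic subgroup of type $(c^k)$ is of type $(k,c)$. This covers the extension of $\rho_c$ in \cite{CFGK} to reducible unramified principal series.
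\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} A. Aizenbud and D. Gourevitch, \emph{Multiplicity one theorem for $(\GL_{n+1}(\R),\GL_n(\R))$}, Selecta Math. \textbf{15} (2009), 271--294.

\bibitem{AGS1} A. Aizenbud, D. Gourevitch and S. Sahi, \emph{Derivatives for smooth representations of $\GL(n,\R)$ and $\GL(n,\C)$}, Israel J. Math. \textbf{206} (2015), 1--38.

\bibitem{AGS2} A. Aizenbud, D. Gourevitch and S. Sahi, \emph{Twisted homology for the mirabolic nilradical}, Israel J. Math. \textbf{206} (2015), 39--88.

\bibitem{Baruch} E. M. Baruch, \emph{A proof of Kirillov's conjecture}, Ann. of Math. \textbf{158} (2003), 207--252.

\bibitem{Bernstein} J. Bernstein, \emph{$P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-Archimedean case)}, Lie group representations II, Lecture Notes in Math. 1041, Springer, 1984, 50--102.

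\bibitem{BZ} J. Bernstein and A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 441--472.

\bibitem{Doubling} Y. Cai, S. Friedberg, D. Ginzburg and E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. \textbf{217} (2019), 985--1068.

\bibitem{CFGK} Y. Cai, S. Friedberg, D. Gourevitch and E. Kaplan, \emph{The generalized doubling method: $(k,c)$ models}, arXiv:2109.11309.

\bibitem{GK} I. M. Gelfand and D. Kazhdan, \emph{Representations of the group $\GL(n,K)$ where $K$ is a local field}, Lie groups and their representations, Halsted, 1975, 95--118.

\bibitem{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem{GGS} R. Gomez, D. Gourevitch and S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. \textbf{153} (2017), 223--256.

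\bibitem{GS} D. Gourevitch and S. Sahi, \emph{Annihilator varieties, adduced representations, Whittaker functionals, and rank for unitary representations of $\GL(n)$}, Selecta Math. \textbf{19} (2013), 141--172.

\bibitem{Jacquet} H. Jacquet, \emph{Generic representations}, Non-commutative harmonic analysis, Lecture Notes in Math. 587, Springer, 1977, 91--101.

\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981), 499--558.

\bibitem{LM} E. Lapid and Z. Mao, \emph{Local Rankin--Selberg integrals for Speh representations}, Compos. Math. \textbf{156} (2020), 908--945; arXiv:1806.10528.

\bibitem{MW87} C. M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987), 427--452.

\bibitem{MW89} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989), 605--674.

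\bibitem{SS} S. Sahi and E. M. Stein, \emph{Analysis in matrix space and Speh's representation}, Invent. Math. \textbf{101} (1990), 379--393.

\bibitem{Tadic} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 335--382.

\end{thebibliography}
\end{document}
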